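\documentclass[11pt,leqno]{article}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}

\newenvironment{proof}{\noindent{\sc proof --- }}{\hfill$\Box$\vspace{2ex}}
\newcommand{\ov}{\overline}

\title{Counting the lines of a metric space from a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Any $n$ points of the plane that are not all collinear span $n$ or more lines, and a conjecture of Chen and Chv\'atal extends this to finite metric spaces. Aboulker, Chen, Huzhang, Kapadia and Supko showed that an $n$-point metric space in which no line contains every point has at least $(1/\sqrt2-o(1))\sqrt n$ lines.

We give a shorter proof, with constant $1$ in place of $1/\sqrt2$. It consists of one application of the pigeonhole principle at an arbitrary point and one lemma on the inclusion of lines. It uses only the axioms of betweenness, so it also raises their bound for pseudometric betweennesses from $\Omega(n^{2/5})$ to $(1-o(1))\sqrt n$.
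\end{abstract}

\section{Introduction}

It is a classical fact that $n$ points of the Euclidean plane, not all collinear, span at least $n$ lines (see De Bruijn and Erd\H{o}s~\cite{DBE}). The statement can be phrased in terms of betweenness, and so it makes sense in any metric space $(V,\rho)$. Say that $b$ lies \emph{between} $a$ and $c$, and write $[abc]$, when the three points are distinct and
\[ \rho(a,b)+\rho(b,c)=\rho(a,c). \]
Three points are \emph{collinear} when one of them lies between the other two. Distinct points $a$ and $b$ \emph{generate} the \emph{line}
\[ \ov{ab}=\{a,b\}\cup\{c : [cab],\ [acb] \text{ or } [abc]\}, \]
and this line is \emph{universal} when it equals $V$.

\begin{conj} (Chen and Chv\'atal~\cite{CC})
A metric space with $n\ge2$ points and no universal line has at least $n$ lines.
\end{conj}

The history of the problem is told in~\cite{Ch}. The first polynomial bound for general metric spaces is the main theorem of Aboulker, Chen, Huzhang, Kapadia and Supko~\cite[Theorem~3.1]{ACHKS}: such a space has at least $(1/\sqrt2-o(1))\sqrt n$ lines. Huang~\cite{Huang} later obtained $\Omega(n^{2/3})$ through a much longer study of the pairs that generate a given line. Our aim is a simple proof of the theorem of~\cite{ACHKS}. We obtain $(1-o(1))\sqrt n$ lines (see Theorem~\ref{thm.metric}), and we do not improve on Huang's exponent.

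We need only the following properties of betweenness, which go back to Menger~\cite{Menger}:
\begin{itemize}
\item[(M0)] $[abc]$ implies that $a$, $b$, $c$ are distinct;
\item[(M1)] $[abc]$ implies $[cba]$;
\item[(M2)] $[abc]$ excludes $[bac]$;
\item[(M3)] $[abc]$ and $[acd]$ together imply $[abd]$ and $[bcd]$.
\end{itemize}
Any ternary relation with these properties is called a \emph{pseudometric betweenness}, and its lines are defined as above. In this setting the bound of~\cite[Theorem~2.3]{ACHKS} is $(2^{-1/5}-o(1))n^{2/5}$, and we know of no later improvement. Our proof gives $(1-o(1))\sqrt n$ here too (see Theorem~\ref{thm.pmb}).

The proof in~\cite{ACHKS} takes two points realizing the diameter and covers the space by three regions defined by the distances to them. Two of the regions are treated with Dilworth's theorem and a lemma on long geodesics, and the third by a separate pigeonhole argument. We use neither the diameter, nor the regions, nor Dilworth's theorem. We fix any point $a$, group the other points $x$ according to the line $\ov{ax}$, and show that each group has at most $m+\sqrt{2m}$ points, where $m$ is the number of lines.

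Several ingredients are borrowed from Sections~2 and~3 of~\cite{ACHKS}: the partial order seen from $a$, the grouping by $\ov{ax}$, the count of lines in a set with no collinear triple, and the device of joining a point of a geodesic to a point off the line through it and its successor. The new step is Lemma~\ref{lem.incl}. It keeps the lines made by this device distinct throughout a group, and not just along one chain, so that no choice between a chain and an antichain is needed. The closest earlier statement we know is~\cite[Lemma~9]{Huang}, which separates lines attached to different geodesics in a metric space after a lengthy structural analysis. We use no result from either paper.

Section~\ref{sect.pmb} contains the argument, for pseudometric betweennesses. Section~\ref{sect.metric} specializes it to metric spaces.

\section{The bound for pseudometric betweennesses}\label{sect.pmb}

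Fix a pseudometric betweenness on a finite set $V$. By (M1) and (M2), at most one of any three points lies between the other two. We say that $q$ is \emph{inside} $uv$ if $[uqv]$, and \emph{outside} $uv$ if $[quv]$ or $[uvq]$. Thus $\ov{uv}$ consists of $u$, $v$ and the points inside or outside $uv$. We write $[pqrs]$ when $[pqr]$, $[pqs]$, $[prs]$ and $[qrs]$ all hold.

Axiom (M3) and its mirror image say that a point lying between two consecutive terms of a triple can be \emph{inserted} there:
\[ [prs]\text{ and }[pqr]\ \Rightarrow\ [pqrs], \qquad\qquad [pqs]\text{ and }[qrs]\ \Rightarrow\ [pqrs]. \]
Inserting a point inside $uv$ into $[quv]$ or $[uvq]$ gives the following.

\begin{fact}\label{fact.inout}
If one point is inside $uv$ and another is outside $uv$, then these two points are collinear with $u$.
\end{fact}

\begin{lem}\label{lem.incl}
Suppose that $[axz]$ and $\ov{ax}=\ov{az}$. If $y$ is outside $az$, then $\ov{xy}\subseteq\ov{xz}$.
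\end{lem}

\begin{proof}
Inserting $x$ gives $[axzy]$ or $[yaxz]$, so $a,x,y,z$ all lie on $\ov{xz}$. Suppose that some $q\in\ov{xy}$ is not on $\ov{xz}$. By Fact~\ref{fact.inout}, it cannot be that one of $q,z$ is inside $xy$ and the other outside. Hence:
\begin{itemize}
\item if $[axzy]$, then $q$ is inside $xy$, and inserting it gives $[axqy]$;
\item if $[yaxz]$, then $q$ is outside $xy$, and inserting $a$ gives $[yaxq]$ or $[qyax]$.
\end{itemize}
In each outcome $q\in\ov{ax}=\ov{az}$, and $[axq]$ or $[ayq]$ holds. Since $x$ is inside $az$ and $q\notin\ov{xz}$, Fact~\ref{fact.inout} shows that $q$ is not outside $az$. So $[aqz]$, and insertion gives $[axqz]$ or $[ayqz]$. The first puts $q$ on $\ov{xz}$ and the second puts $y$ inside $az$, a contradiction either way.
\end{proof}

\begin{thm}\label{thm.pmb}
If a pseudometric betweenness on $n\ge2$ points has $m$ lines, none of them universal, then
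\[ n-1\le m\,\bigl(m+\sqrt{2m}\,\bigr). \]
In particular, $m\ge(1-o(1))\sqrt n$.
\end{thm}

\begin{proof}
Fix a point $a$. By the pigeonhole principle there is a line $L$ for which the set
\[ A=\{x\in V\setminus\{a\} : \ov{ax}=L\} \]
has at least $(n-1)/m$ points. We show that $|A|\le m+\sqrt{2m}$. For $x,y\in A$, write $x\prec y$ if $[axy]$; by (M0) and (M3) this is a strict partial order. Any two points of $A$ are collinear with $a$, so incomparable points $u,v\in A$ satisfy $[uav]$.

\medskip
\noindent\emph{Claim 1: At most $1+\sqrt{2m}$ points of $A$ are minimal.}

\smallskip
No three minimal points $u,v,w$ are collinear: if $[uvw]$, then inserting $a$ between $u$ and $v$ gives $v\prec w$. So distinct pairs of minimal points generate distinct lines, and the number $k$ of minimal points satisfies $\binom k2\le m$. This proves Claim~1.

\medskip
\noindent\emph{Claim 2: At most $m-1$ points of $A$ are not minimal.}

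\smallskip
For each non-minimal $z\in A$, choose a maximal element $z'$ of $\{x\in A: x\prec z\}$ and a point $q\notin\ov{z'z}$, which exists because no line is universal. Set $L_z=\ov{z'q}$. Then $z\notin L_z$, so $L_z\ne L$. Moreover,
\begin{equation}\label{eq.below}
y\prec z\quad\text{for every } y\in A\cap L_z.
\end{equation}
Indeed, such a point $y$ lies on $L=\ov{az}$ and differs from $a$ and $z$. If it were outside $az$, then Lemma~\ref{lem.incl} would give $q\in\ov{z'y}\subseteq\ov{z'z}$. So it is inside $az$.

Now suppose that $L_z=L_w$ with $z\neq w$. By~(\ref{eq.below}), $w'\prec z$ and $z'\prec w$. The maximality of $w'$ then rules out $z\prec w$, and that of $z'$ rules out $w\prec z$. Hence $[zaw]$, and inserting $z'$ gives $[z'aw]$, contrary to $z'\prec w$. So the lines $L_z$ differ from one another and from $L$. This proves Claim~2.

\medskip
The two claims give $|A|\le m+\sqrt{2m}$, and the inequality follows. It shows that either $m>\sqrt n$ or $m^2\ge n-1-\sqrt2\,n^{3/4}$, so $m\ge(1-o(1))\sqrt n$.
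\end{proof}

\section{The bound for metric spaces}\label{sect.metric}

\begin{thm}\label{thm.metric}
A metric space with $n\ge2$ points and no universal line has at least $(1-o(1))\sqrt n$ lines, and hence at least $(1/\sqrt2-o(1))\sqrt n$ lines.
\end{thm}

\begin{proof}
By Theorem~\ref{thm.pmb}, we need only confirm that betweenness in a metric space satisfies the four axioms. The first three are immediate. For (M3), suppose that $[abc]$ and $[acd]$. The four points are distinct, since $0<\rho(a,b)<\rho(a,c)<\rho(a,d)$, and
\[ \rho(a,d)=\rho(a,b)+\rho(b,c)+\rho(c,d)\ge\rho(a,b)+\rho(b,d)\ge\rho(a,d). \]
Both inequalities are therefore equalities, which gives $[bcd]$ and $[abd]$.
\end{proof}

\end{document}
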